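\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\kk}{{\Bbbk}}
\newcommand{\g}{{\mathfrak{g}}}
\newcommand{\LL}{{\mathcal{L}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\DR}{{\textup{dR}}}
\newcommand{\GF}{{\textup{GF}}}
\newcommand{\fin}{{\textup{fin}}}
\newcommand{\eps}{{\varepsilon}}
\newcommand{\dt}[1]{{\frac{\partial}{\partial t_{#1}}}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}

\title[Algebraic Gelfand-Fuks cohomology via Taylor coefficients]{Algebraic Gelfand-Fuks cohomology via Taylor coefficients of vector fields}
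\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 17B56; Secondary 17B66}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Billig and Dykes on the algebraic Gelfand-Fuks cohomology of an affine variety with uniformizing parameters. The Taylor coefficients of a vector field generate the Gelfand-Fuks complex, and they satisfy the Maurer-Cartan equations of a direct sum of two Lie algebras. It follows that the complex itself is the tensor product of a de Rham complex and the complex of finite cochains on the Lie algebra of vector fields vanishing at the origin. Neither the decomposition theorem for the Lie algebra of jets nor a spectral sequence is needed.
\end{abstract}

\maketitle

\section{Introduction}

The cohomology of Lie algebras of vector fields has been studied since the work of Gelfand and Fuks \cite{GF} on smooth manifolds. An important part of this theory concerns cochains that are differential operators in each argument. With coefficients in functions and tensor fields, such cochains were investigated by Losik \cite{Losik}, Tsujishita \cite{Tsujishita}, and De Wilde and Lecomte \cite{DWL}. The standard reference is the book \cite{Fuks}. More recently, Hennion and Kapranov \cite{HK} determined the cohomology with trivial coefficients for smooth affine varieties, and Williams \cite{Williams} computed the local cohomology of smooth and holomorphic vector fields.

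Billig and Dykes \cite{BD} defined an algebraic Gelfand-Fuks cohomology, with coefficients in modules that carry compatible actions of functions and vector fields. The purpose of this paper is to give an elementary proof of their main theorem \cite[Theorems 1.1 and 6.1]{BD}.

\begin{theorem}[Billig-Dykes]\label{theorem:intro}
Suppose that the affine variety $X$ has uniformizing parameters $x_1, \dots, x_n$. Write $A$ for its coordinate ring, $V = \Der A$, and $\LL_+$ for the Lie algebra of polynomial vector fields on $\mathbb{A}^n$ that vanish at $0$. For every $D$-module $S$ on $X$ and every finite-dimensional $\LL_+$-module $W$,
\[
H^*_\GF(V, S \otimes W) \cong H^*_A(V, S) \otimes H^*(\LL_+, W),
\]
where $H^*_A$ is the cohomology of $A$-linear cochains. For $S = A$ this becomes
\[
H^*_\GF(V, A \otimes W) \cong H^*_\DR(X) \otimes H^*(\LL_+, W).
\]
\end{theorem}

The proof in \cite{BD}, the only one known to us, first replaces $V$ with the Lie algebra $A \widehat{\#} V$ of jets of vector fields. It then invokes the decomposition $A \widehat{\#} V \cong V \ltimes (A \widehat{\otimes} \LL_+)$ of Billig and Ingalls \cite[Theorem 22]{BI}, derives a K\"unneth formula for such semi-direct products from the degeneration of a Hochschild-Serre spectral sequence, and takes a limit over truncations. Separate calculations show that the Gelfand-Fuks cochains and the $A$-linear cochains form complexes, and that $H^*_A(V,A)$ is the de Rham cohomology.

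Our method is to describe the Gelfand-Fuks complex by generators. These are the Taylor coefficients $\theta^a$ of a vector field, regarded as $A$-valued $1$-cochains on $V$. Expanding one commutator gives
\[
d\theta^a = -\tfrac12 \sum_{b,c} \gamma^a_{bc}\, \theta^b \wedge \theta^c,
\]
where $\gamma^a_{bc}$ are the structure constants of the \emph{direct} sum $\g$ of the abelian Lie algebra $\LL_{-1}$ of constant vector fields and $\LL_+$. Hence there are isomorphisms of complexes
\[
C^*_\GF(V, S \otimes W) \cong C^*_\fin(\g, S \otimes W) \cong C^*(\LL_{-1}, S) \otimes C^*_\fin(\LL_+, W).
\]
The first factor on the right is the de Rham complex of $S$ written in coordinates, and the second computes $H^*(\LL_+, W)$. We rely only on textbook facts: basic properties of K\"ahler differentials, the product rule and Cartan's formula for Lie algebra cochains, and the K\"unneth formula for complexes of vector spaces.

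The ingredients have precedents. Lemma \ref{lemma:Taylor} is Grothendieck's description of differential operators in \'etale coordinates \cite[16.11.2]{EGA}, combined with the linearization used in \cite[Section 3]{BD}. Lemma \ref{lemma:MC} is a dual form of the bracket relations behind the decomposition theorems of \cite{BIN, BI}. For algebraic groups, a Lie algebra analogous to $\g$ appears in \cite{BI2}. Billig and Neeb \cite{BN} pull back cochains along solutions of the Maurer-Cartan equation, and it is customary in BRST theory to treat the derivatives of a vector field as anticommuting generators, see \cite{Brandt}. Lemma \ref{lemma:Euler} is the classical Euler field argument \cite[Section 1.5]{Fuks}, which is also used in \cite{BD}. Finally, a product of cochains similar to ours serves in \cite[Section 5]{BD} to show that the spectral sequence degenerates. The simplification comes from observing that the product can be formed on $V$ itself, that it is bijective on Gelfand-Fuks cochains, and that its compatibility with $d$ reduces to a single identity.

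Section \ref{section:definitions} contains the definitions. We study the cochains $\theta^a$ in Section \ref{section:Taylor} and the finite cochains on $\LL_+$ in Section \ref{section:finite}. The theorem is proved in Section \ref{section:main}, and the examples of \cite{BD} are recovered in Section \ref{section:applications}.

\section{Gelfand-Fuks cochains and uniformizing parameters}\label{section:definitions}

As in \cite{BD}, the ground field $\kk$ has characteristic zero and varieties are irreducible. Let $X$ be an affine variety with coordinate ring $A$, and let $V = \Der A$. Tensor products are taken over $\kk$.

\begin{definition}
An \emph{$AV$-module} is a module $M$ over both $A$ and $V$ in which $\eta(fm) = \eta(f) m + f(\eta m)$ for $\eta \in V$, $f \in A$, $m \in M$. It is a \emph{$D$-module} if moreover $(f\eta) m = f (\eta m)$.
\end{definition}

The space $C^q(V,M) = \Hom(\bigwedge^q V, M)$ carries the Chevalley-Eilenberg differential $d$. Our sign convention, opposite to that of \cite{BD}, is
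\[
(dm)(\eta) = \eta m, \qquad (d\varphi)(\eta, \mu) = \eta \varphi(\mu) - \mu \varphi(\eta) - \varphi([\eta, \mu]).
\]
Since $A \otimes M \to M$ is a map of $V$-modules, the wedge product obeys the product rule
\begin{equation}\label{equation:product}
d(\alpha \wedge \varphi) = d\alpha \wedge \varphi + (-1)^{r} \alpha \wedge d\varphi, \qquad \alpha \in C^r(V,A),\ \varphi \in C^q(V,M).
\end{equation}
For $\alpha_i \in C^1(V,A)$ and $m \in M$, the value of $\alpha_1 \wedge \dots \wedge \alpha_q \, m$ on $\eta_1, \dots, \eta_q$ is $\det(\alpha_i(\eta_j))\, m$.

\begin{definition}
A cochain $\varphi \in C^q(V,M)$ has \emph{order less than $p$} if
\begin{equation}\label{equation:order}
\sum_{j=0}^p (-1)^j \binom{p}{j} f^{p-j} \varphi(f^j \eta_1, \eta_2, \dots, \eta_q) = 0 \quad \text{for all } f \in A,\ \eta_1, \dots, \eta_q \in V.
\end{equation}
For $q=0$ there is no condition. The \emph{Gelfand-Fuks cochains} are those of order less than $p$ for some $p$; they form the space $C^q_\GF(V,M)$. The module $M$ is \emph{differentiable} if the cochains $dm$, $m \in M$, have bounded order.
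\end{definition}

For differentiable $M$, the space $C^*_\GF(V,M)$ is a subcomplex, with cohomology $H^*_\GF(V,M)$. For a $D$-module $S$, the $A$-multilinear cochains form a subcomplex $C^*_A(V,S)$, with cohomology $H^*_A(V,S)$. We do not assume these two facts, as they will come out of the proof.

\begin{definition}
Algebraically independent functions $x_1, \dots, x_n \in A$ are \emph{uniformizing parameters} if $A$ is algebraic over $\kk[x_1, \dots, x_n]$ and each $\partial/\partial x_i$ extends to a derivation $\partial_i$ of $A$.
\end{definition}

We fix such parameters from now on. They are used through the following standard property of the module $\Omega^1$ of K\"ahler differentials of $A$.

\begin{lemma}\label{lemma:free}
The forms $dx_1, \dots, dx_n$ are an $A$-basis of $\Omega^1$. Consequently $V = \bigoplus_i A \partial_i$, and the $\partial_i$ commute.
\end{lemma}

\begin{proof}
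Since $\partial_j(x_i) = \delta_{ij}$, the $dx_i$ are a basis of a direct summand of $\Omega^1$. As $\Omega^1$ has rank $n$, it suffices to show that its torsion submodule $T$ is zero. This submodule is finitely generated and stable under the Lie derivatives along the $\partial_j$, because $h\omega = 0$ implies $h^2 \partial_j \omega = 0$. So its annihilator is a non-zero ideal stable under all $\partial_j$. By algebraicity this ideal contains a non-zero polynomial in $x_1, \dots, x_n$, and by differentiation it contains $1$. Thus $T=0$. Dualizing gives $V = \bigoplus_i A\partial_i$, and $[\partial_i, \partial_j] = 0$ since it kills $x_1, \dots, x_n$.
\end{proof}

\section{Taylor coefficients of vector fields}\label{section:Taylor}

The Lie algebra $\LL = \Der \kk[t_1, \dots, t_n]$ has the basis
\[
e_a = t^\nu \dt{i}, \qquad a = (\nu, i) \in \Z_{\geq 0}^n \times \{1, \dots, n\}.
\]
Put $|a| = \nu_1 + \dots + \nu_n$, and fix a total order on the indices $a$. The $e_a$ with $|a| = r+1$ span the $r$-eigenspace $\LL_r$ of $\ad E$, where $E = \sum_i t_i \dt{i}$, and $\LL_+ = \bigoplus_{r \geq 0} \LL_r$.

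For $f \in A$ we write
\[
f(x+t) = \sum_\nu \frac{\partial^\nu f}{\nu!}\, t^\nu \in A[[t]] = A[[t_1, \dots, t_n]].
\]
By the Leibniz formula, $f \mapsto f(x+t)$ is a ring homomorphism. Define the Taylor series $J\eta$ of a vector field $\eta = \sum_i f_i \partial_i$, and the cochains $\theta^a \in C^1(V,A)$, by
\[
J\eta = \sum_i f_i(x+t) \dt{i} = \sum_a \theta^a(\eta)\, e_a, \qquad \text{that is,} \qquad \theta^{(\nu,i)}(\eta) = \frac{\partial^\nu f_i}{\nu!}.
\]

\begin{lemma}\label{lemma:Taylor}
A cochain $\varphi \in C^q(V,M)$ has order less than $p$ if and only if
\begin{equation}\label{equation:expansion}
\varphi = \sum_{\substack{a_1 < \dots < a_q \\ |a_1|, \dots, |a_q| < p}} \theta^{a_1} \wedge \dots \wedge \theta^{a_q} \, m_{a_1 \dots a_q}
\end{equation}
for some $m_{a_1 \dots a_q} \in M$. These coefficients are unique.
\end{lemma}

\begin{proof}
Let $A$ act on $A \otimes A$ and $A \otimes V$ through the first factor. Let $\Delta \subset A \otimes A$ be the ideal generated by the elements $\delta f = 1 \otimes f - f \otimes 1$. By Lemma \ref{lemma:free}, the $\delta x_i$ span $\Delta/\Delta^2 = \Omega^1$ over $A$, so the monomials $(\delta x)^\nu$ of degree less than $p$ span $(A \otimes A)/\Delta^p$. The homomorphism
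\[
(A \otimes A)/\Delta^p \to A[[t]]/(t)^p, \qquad g \otimes f \mapsto g\, f(x+t),
\]
sends this spanning set to the basis $\{t^\nu\}$, so it is an isomorphism. Now $A \otimes V$ is free over $A \otimes A$ with basis $\{1 \otimes \partial_i\}$. Hence $Q = (A \otimes V)/\Delta^p (A \otimes V)$ is a free $A$-module with coordinates $g \otimes \eta \mapsto g\, \theta^a(\eta)$, $|a| < p$.

Extend $\varphi$ to an alternating $A$-multilinear form on $A \otimes V$. Condition \eqref{equation:order} says that this form vanishes when an argument equals $(\delta f)^p (1 \otimes \eta)$. By polarization the powers $(\delta f)^p$ generate $\Delta^p$, so such arguments span $\Delta^p(A \otimes V)$ over $A$. Thus the cochains of order less than $p$ are the alternating $A$-multilinear forms on $Q$, and \eqref{equation:expansion} is the expression of such a form in coordinates.
\end{proof}

\begin{definition}
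Let $\g$ be the direct sum of the Lie algebras $\LL_{-1}$ and $\LL_+$. It has the same basis $\{e_a\}$ as $\LL$, but $\LL_{-1}$ is central in $\g$. We write $[e_b, e_c]_\g = \sum_a \gamma^a_{bc}\, e_a$.
\end{definition}

Because of the grading, for each $a$ only finitely many $\gamma^a_{bc}$ are non-zero. The next lemma is the key computation.

\begin{lemma}\label{lemma:MC}
In $C^*(V,A)$ we have $d\theta^a = -\frac12 \sum_{b,c} \gamma^a_{bc}\, \theta^b \wedge \theta^c$ for every $a$.
\end{lemma}

\begin{proof}
We work in the Lie algebra $\bigoplus_i A[[t]] \dt{i}$, whose bracket is $A$-bilinear, and let $V$ act on it through the coefficients in $A$. Write $J\eta = J_-\eta + J_+\eta$, where $J_-\eta = \sum_i f_i \dt{i}$ is the constant term. The identities $\dt{i} f(x+t) = (\partial_i f)(x+t) = \partial_i \big(f(x+t)\big)$ give
\[
[J\eta, J\mu] = J[\eta, \mu], \qquad [J_-\eta, J\mu] = \eta(J\mu).
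\]
Also $[J_-\eta, J_-\mu] = 0$. Therefore
\[
[J_+\eta, J_+\mu] = [J\eta - J_-\eta,\, J\mu - J_-\mu] = J[\eta, \mu] - \eta(J\mu) + \mu(J\eta).
\]
The coefficient of $e_a$ is $\sum_{b,c} \gamma^a_{bc}\, \theta^b(\eta) \theta^c(\mu)$ on the left and $-d\theta^a(\eta, \mu)$ on the right.
\end{proof}

\section{Finite cochains}\label{section:finite}

Let $\eps^a$ be the linear functions dual to the basis $\{e_a\}$. Let $N$ be a module for $\g$, or for one of its two summands, on which all but finitely many $e_a$ act as zero. An $N$-valued cochain is \emph{finite} if it is a finite sum of terms $\eps^{a_1} \wedge \dots \wedge \eps^{a_q}\, m$ with $m \in N$. On such cochains the differential is determined by the product rule and the formulas
\begin{equation}\label{equation:generators}
d\eps^a = -\tfrac12 \sum_{b,c} \gamma^a_{bc}\, \eps^b \wedge \eps^c, \qquad dm = \sum_a \eps^a\, (e_a m).
\end{equation}
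These sums are finite, so the finite cochains form a subcomplex, denoted by $C^*_\fin$.

\begin{lemma}\label{lemma:Euler}
Let $W$ be a finite-dimensional $\LL_+$-module. Then $\LL_r W = 0$ for large $r$, and the inclusion $C^*_\fin(\LL_+, W) \subset C^*(\LL_+, W)$ induces an isomorphism in cohomology.
\end{lemma}

\begin{proof}
Let $E_W$ be the action of $E$ on $W$. The image of $\LL_r$ in $\End W$ lies in the $r$-eigenspace of $\ad E_W$, which is zero for large $r$.

The space $C^q(\LL_+, W)$ is the product of the spaces $\Hom((\bigwedge^q \LL_+)_r, W)$, $r \geq 0$. Each graded component $(\bigwedge^q \LL_+)_r$ is finite-dimensional, so $C^q_\fin(\LL_+, W)$ is the direct sum of the same spaces. The insertion $\iota_E$ of $E$ preserves finite cochains. By Cartan's formula, $d\iota_E + \iota_E d$ acts on the $r$-th factor as composition with $E_W - r$, which is invertible for large $r$. It therefore induces a null-homotopic automorphism of the quotient complex $C^*/C^*_\fin$, and this quotient is acyclic.
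\end{proof}

\section{Decomposition of the Gelfand-Fuks complex}\label{section:main}

Let $S$ be a $D$-module and let $W$ be a finite-dimensional $\LL_+$-module. We let $\dt{i} \in \LL_{-1}$ act on $S$ as $\partial_i$, which makes $M = S \otimes W$ a $\g$-module. In the $AV$-module $M$ of Theorem \ref{theorem:intro}, functions act on $S$ and vector fields act by
\[
(f\partial_i)(s \otimes w) = f\, \partial_i s \otimes w + \sum_{\nu \neq 0} \frac{\partial^\nu f}{\nu!}\, s \otimes \Big(t^\nu \dt{i}\Big) w.
\]
In our notation this definition reads
\begin{equation}\label{equation:action}
\eta m = \sum_a \theta^a(\eta)\, (e_a m).
\end{equation}
For completeness we check that it gives a differentiable $AV$-module. The rule $\eta(fm) = \eta(f)m + f(\eta m)$ is inherited from $S$. It implies
\begin{equation}\label{equation:curvature}
\eta(\mu m) - \mu(\eta m) - [\eta,\mu] m = \sum_a d\theta^a(\eta,\mu)\, e_a m + \sum_{b,c} \theta^b(\eta)\theta^c(\mu)\, (e_b e_c - e_c e_b) m,
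\end{equation}
which vanishes by Lemma \ref{lemma:MC}. Since only finitely many $e_a$ act non-trivially, $M$ is differentiable by Lemma \ref{lemma:Taylor}.

\begin{proposition}\label{proposition:iso}
The substitution
\[
\Phi\big(\eps^{a_1} \wedge \dots \wedge \eps^{a_q}\, m\big) = \theta^{a_1} \wedge \dots \wedge \theta^{a_q}\, m
\]
is an injective map of complexes $C^*_\fin(\g, M) \to C^*(V,M)$ with image $C^*_\GF(V,M)$.
\end{proposition}

\begin{proof}
Lemma \ref{lemma:Taylor} shows that $\Phi$ is injective and has the stated image. Lemma \ref{lemma:MC} and \eqref{equation:action} are precisely the formulas \eqref{equation:generators} with $\theta$ in place of $\eps$. By the product rule \eqref{equation:product}, $\Phi$ commutes with $d$.
\end{proof}

We can now prove Theorem \ref{theorem:intro}, together with its refinement to the level of complexes.

\begin{theorem}\label{theorem:main}
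(a) There is an isomorphism of complexes
\[
C^*_\GF(V, S \otimes W) \cong C^*_A(V,S) \otimes C^*_\fin(\LL_+, W),
\]
and $H^*_\GF(V, S \otimes W) \cong H^*_A(V,S) \otimes H^*(\LL_+, W)$.

(b) For $S = A$, we have $H^*_\GF(V, A \otimes W) \cong H^*_\DR(X) \otimes H^*(\LL_+, W)$.
\end{theorem}

\begin{proof}
Separating the generators $\eps^a$ with $|a| = 0$ from the others, we get a bijection
\[
C^*(\LL_{-1}, S) \otimes C^*_\fin(\LL_+, W) \to C^*_\fin(\g, S \otimes W), \qquad \alpha s \otimes \beta w \mapsto \alpha \wedge \beta\, (s \otimes w),
\]
where $\alpha$ and $\beta$ are monomials in the two groups of generators. It is a map of complexes by \eqref{equation:generators}, because $\g$ is a direct sum whose summands act on different tensor factors. By Proposition \ref{proposition:iso}, its target is isomorphic to $C^*_\GF(V, S \otimes W)$.

To identify the first factor, apply Proposition \ref{proposition:iso} to the trivial module $W = \kk$. The cochains $\theta^{(0,i)}$ form the basis of $\Hom_A(V,A)$ dual to $\{\partial_i\}$, so $\Phi$ maps the subcomplex $C^*(\LL_{-1}, S) \otimes 1$ isomorphically onto $C^*_A(V,S)$. This gives the isomorphism of complexes in (a). Over a field, the cohomology of a tensor product of complexes is the tensor product of their cohomologies, so Lemma \ref{lemma:Euler} completes the proof of (a).

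For $S = A$, the differential of $C^*(\LL_{-1}, A)$ is given by $d\eps^{(0,i)} = 0$ and $df = \sum_i \eps^{(0,i)}\, \partial_i f$. By Lemma \ref{lemma:free}, the substitution $\eps^{(0,i)} \mapsto dx_i$ identifies this complex with the de Rham complex of $X$. This proves (b).
\end{proof}

\begin{remark}
Proposition \ref{proposition:iso} holds for every differentiable $AV$-module $M$. Indeed, Lemma \ref{lemma:Taylor} applied to $dm$ gives unique $\kk$-linear operators $e_a$ on $M$, almost all zero, that satisfy \eqref{equation:action}. Now the left side of \eqref{equation:curvature} is zero. By Lemma \ref{lemma:MC} and the uniqueness in Lemma \ref{lemma:Taylor}, the operators $e_a$ form a representation of $\g$ (compare \cite{BI}). The proof of the proposition then applies without change.
\end{remark}

\section{Applications}\label{section:applications}

We finish by deducing the examples of \cite[Section 7]{BD}. In all of them $W$ is a finite-dimensional $\LL_+$-module and $M = A \otimes W$.

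\subsection{Affine space}

Here the result also holds for the complex of all cochains.

\begin{corollary}
For $X = \mathbb{A}^n$, we have $H^*(V, M) \cong H^*_\GF(V,M) \cong H^*(\LL_+, W)$.
\end{corollary}

\begin{proof}
The map $g \otimes f \mapsto g f(x+t)$ is now an isomorphism $A \otimes A \to A[t]$, so $A \otimes V$ is itself a free $A$-module with coordinates $\theta^a$. Allowing infinite sums, we extend $\Phi$ to a bijection $C^*(\g, M) \to C^*(V,M)$. It still commutes with $d$, since on given arguments $d\Phi\psi$ and $\Phi d\psi$ involve only finitely many coefficients of $\psi$. The operator $\ad E$ grades $\g$ by non-negative integers with finite-dimensional components, and $E - r$ is invertible on $M$ for large $r$. So the homotopy argument of Lemma \ref{lemma:Euler} applies to $\g$ and $M$, and gives the first isomorphism. The second follows from Theorem \ref{theorem:main}, as $H^*_\DR(\mathbb{A}^n) = \kk$.
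\end{proof}

\subsection{The torus and Krichever-Novikov algebras}

The de Rham cohomology of the $n$-dimensional torus is the exterior algebra on the classes of $dx_i/x_i$. For the complex line with $\ell$ points $z_1, \dots, z_\ell$ removed, it has the basis $1, dz/(z - z_1), \dots, dz/(z - z_\ell)$. Substituting into Theorem \ref{theorem:main}(b), we obtain the following.

\begin{corollary}
For the $n$-dimensional torus, $H^*_\GF(V,M) \cong \bigwedge^* \kk^n \otimes H^*(\LL_+, W)$. For $X = \C \setminus \{z_1, \dots, z_\ell\}$,
\[
H^q_\GF(V,M) \cong H^q(\LL_+, W) \oplus H^{q-1}(\LL_+, W)^{\oplus \ell}.
\]
\end{corollary}

\end{document}
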